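\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[]{Vanishing cycles and exponents of Prym-Tyurin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of Prym-Tyurin varieties of exponent $m$ which degenerates together with its curves. We show that the matroid of its vanishing cycles can have the complete graph $K_{r+1}$ as a minor only if $m \geq (r-1)!/4^{r-2}$. This is optimal up to the exponential factor. In particular, a Prym-Tyurin parametrization of the moduli space of principally polarized abelian $g$-folds has exponent at least $(g-1)!/4^{g-2}$, provided that its fibre over Voronoi's principal cusp has the expected dimension at some point. The proof uses a random walk on the cycles of the dual graph.
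\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prym-Tyurin varieties}

Let $(P,\Xi)$ be a complex principally polarized abelian variety of dimension $g$. By a {\em presentation of exponent} $m \geq 1$ of $P$ we mean a smooth projective curve $C$ with a homomorphism
$$ u : \Jac(C) \ra P \qquad \text{such that} \qquad u\,\hat{u} = m. $$
Here $\hat u : P \ra \Jac(C)$ is the dual of $u$ with respect to the principal polarizations. Equivalently, the push-forward of $C$ has $m$ times the minimal class $\Xi^{g-1}/(g-1)!$. If $\hat u$ is injective, $P$ is a Prym-Tyurin variety of exponent $m$ in the usual sense (\cite{We}, \cite[Section 12.2]{BL}).

Coverings whose Galois group is a Weyl group give Prym-Tyurin varieties of small exponent. Besides Jacobians and classical Prym varieties there are Kanev's varieties of exponents $6$ and $12$ for $E_6$ and $E_7$ \cite{K}, and the varieties of exponent $60$ obtained by Lange and Pauly from \'etale $W(E_8)$-coverings \cite{LP}. The general $P$ has exponent $1$ for $g \leq 3$, exponent $2$ for $g \leq 5$, and exponent $6$ for $g=6$ by the theorem of Alexeev, Donagi, Farkas, Izadi and Ortega \cite{ADFIO}. In arbitrary dimension one can use complete intersection curves. Their exponents are multiples of $(g-1)!$, and one would like to know whether such growth is unavoidable.

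\subsection{Lower bounds for the exponent}

The known lower bounds come from divisibility. Engel, de Gaay Fortman and Schreieder \cite{EGS1} proved that every exponent of a very general $P$ of dimension $g \geq 4$ is even. Engel and Schreieder \cite{ES} proved that it is divisible by all primes $p \leq g/2$, which gives $m \geq e^{g/2 + o(g)}$. These results are obtained from degenerations with several parameters and from the matroids formed by their vanishing cycles; see also \cite{Sm}. They hold for all algebraic $1$-cycles, effective or not. In this paper we use effectivity to bound the size of $m$ in terms of the same matroids.

\subsection{Degenerations}

A {\em degeneration of exponent} $m$ consists of the following data.
\begin{itemize}
\item A family $\cC \ra S$ of connected nodal projective curves over a connected normal complex space, with a point $0 \in S$. We take $S$ so small that $\cC$ is induced from a versal deformation of the fibre $C_0$.
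\item A dense Zariski open subset $S^\circ \subset S$ over which the fibres are smooth, and a family $\cP \ra S^\circ$ of principally polarized abelian varieties.
\item A homomorphism $u : \Jac(\cC/S^\circ) \ra \cP$ with $u\,\hat u = m$.
\end{itemize}
Let $C$ and $P$ be the fibres over a base point of $S^\circ$. We write $\langle \ , \ \rangle$ for the symplectic forms on their first homology groups. An {\em arc} is a holomorphic map from a disc to $S$ which sends the punctured disc to $S^\circ$. It need not pass through $0$. A primitive element $\delta \in H_1(P,\ZZ)$ is a {\em vanishing cycle} if the monodromy of $\cP$ along some arc is
$$ x \mapsto x + d \, \langle x,\delta \rangle \, \delta \qquad \text{with} \quad d \neq 0. $$
Let $\Delta$ be a set of representatives of the vanishing cycles up to sign. It is finite, and we denote by $M(\Delta)$ its matroid of linear dependence over $\QQ$. For matroids we follow \cite{Ox}. In particular $M(K_{r+1})$ is the graphic matroid of the complete graph, that is, the matroid of the root system $A_r$.

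For Jacobians $M(\Delta)$ is cographic (see \cite{Na}). So it has no minor $M(K_5)$, and it has at most $3g-3$ elements if $g \geq 2$. The configurations which arise for classical Prym varieties are studied in \cite{ABH}.

\subsection{The result}

For an arbitrary exponent we prove the following. No genericity is assumed, and $\Delta$ need not be unimodular.

\bigskip
\noindent
{\bf Main Theorem.} {\em Let $\Delta$ be the set of vanishing cycles of a degeneration of exponent $m$ and dimension $g$.
\begin{enumerate}
\item If $M(\Delta)$ has a minor $M(K_{r+1})$ with $r \geq 2$, then
$$ m \ \geq \ \frac{(r-1)!}{\binom{2r-4}{r-2}} \ \geq \ \frac{(r-1)!}{4^{r-2}}. $$
\item For every $r \geq 2$ this minor occurs in a degeneration of exponent $(r-1)!$.
\item We have $|\Delta| \leq c(m)\, g$, with a constant $c(m)$ depending only on $m$.
\end{enumerate}}

\bigskip

By (1) and (2), the largest complete graph which occurs as a minor in exponent at most $m$ has
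$$ (1+o(1)) \, \frac{\log m}{\log \log m} $$
vertices. For the exponents attached to Weyl groups, (1) excludes the following minors. The bound is not sharp for small $m$, as the case of Jacobians shows.

\bigskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Weyl group of type & $A_n$ & $D_n$ & $E_6$ & $E_7$ & $E_8$ \\ \hline
exponent $m$ & $1$ & $2$ & $6$ & $12$ & $60$ \\ \hline
excluded graph & $K_6$ & $K_8$ & $K_{10}$ & $K_{11}$ & $K_{12}$ \\ \hline
\end{tabular}
\end{center}
\bigskip

The main application concerns the general abelian variety. The squares of the roots of $A_g$ span Voronoi's principal cone. It defines a point of both Voronoi compactifications of the moduli space, the {\em principal cusp}. A chart at this point is a polydisc $D$ of dimension $N = g(g+1)/2$. The complement $D^*$ of the coordinate hyperplanes carries the universal family $\cA$ (see Section 6).

\begin{cor} \label{corcusp}
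Let $g \geq 2$. Consider a degeneration of exponent $m$ such that $\cP = \phi^*\cA$ for a holomorphic map $\phi : S \ra D$ with $\phi(0) = 0$ and $\phi(S^\circ) \subset D^*$. If $\phi^{-1}(0)$ has the expected codimension $N$ at $0$, then
$$ m \geq \frac{(g-1)!}{4^{g-2}}. $$
There is such a degeneration with $m = (g-1)!$.
\end{cor}

Thus, among parametrizations with a point of this kind, complete intersections have the least exponent up to a factor $4^{g-2}$. The hypothesis holds for instance for the extended Torelli map in genus $2$ and $3$.

We have not been able to remove this hypothesis. So we do not prove that every presentation of a very general abelian variety has factorial exponent. Such a presentation spreads out to a family, but the modification of the base needed to extend the curves may enlarge the whole fibre over the cusp. In \cite{EGS1} this difficulty is overcome by replacing the curve with another one, of a possibly larger exponent. That suffices for divisibility but loses the size of $m$.

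\bigskip

The idea of the proof of (1) is as follows. Each vertex $i$ of $K_{r+1}$ defines a flow on the dual graph of $C_0$, which yields at most $m$ cycles, the cycles of type $i$. We walk from cycle to cycle, using the types $1,\ldots,r$ in a random order and ending on a cycle of type $0$. Each triangle of $K_{r+1}$ defines a function on the graph, and this function no longer changes once its three types have been used. Hence the last cycle records most of the order in which the types were used, and so there must be many possible last cycles.

The passage from monodromy to coloured graphs in Section 2 follows \cite{EGS1}. Revealing the steps in a random order is a device familiar from entropy proofs such as \cite{Ra}.

\bigskip

In Section 2 we describe the structure induced on the dual graph. In Section 3 we decompose the flows into cycles and exclude long lines as minors. Section 4 constructs the functions attached to triangles, and Section 5 studies the random walk. Section 6 contains the examples, and Section 7 the proofs of the statements above.

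\section{The dual graph of a degeneration}

We fix a degeneration of exponent $m$. Let $\Gamma$ be the dual graph of $C_0$, with some orientation of its edges. Each edge $e$ has a vanishing class $\ve_e \in H_1(C,\ZZ)$, and
$$ H_1(C,\ZZ) \ra H_1(\Gamma,\ZZ), \qquad x \mapsto \sum_e \langle x,\ve_e \rangle \, e $$
is surjective. Near the node $e$ the family has an equation $zw = f_e$, where $f_e$ is holomorphic on $S$ and has no zero on $S^\circ$. By the Picard-Lefschetz formula, with the appropriate sign convention, the monodromy along a loop in $S^\circ$ is
\begin{equation} \label{eqPL}
x \mapsto x + \sum_e a_e \, \langle x,\ve_e \rangle \, \ve_e,
\end{equation}
where $a_e$ is the winding number of $f_e$. For the loop defined by an arc, $a_e$ is an order of vanishing, so $a_e \geq 0$.

The transformations \eqref{eqPL} commute. The map $u$ is equivariant and surjective on rational homology. So the monodromy group of $\cP$ is abelian too, and the monodromy along an arc does not depend on the choice of a path to the base point.

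Let $\Lambda \subset H_1(P,\ZZ)$ be the saturation of the lattice spanned by $\Delta$, and let
$$ L = \Hom(\Lambda,\ZZ). $$
Since the polarization is principal, every element of $L$ has the form $\langle y, \cdot \rangle$ with $y \in H_1(P,\ZZ)$. We regard $\Gamma$ as a topological graph, and a real $1$-cochain as a $1$-form which is constant along each edge.

\begin{prop} \label{propgraph}
After reorienting edges, one can give some of the edges $e$ a colour $\delta \in \Delta$, a length $\ell_e \in \QQ_{>0}$ and a weight $b_e \in \ZZ_{>0}$ such that the following holds. Let $\omega_\delta$ be the cochain with value $\ell_e$ on the edges of colour $\delta$ and value $0$ on all other edges.
\begin{enumerate}
\item There is a homomorphism $H_1(\Gamma,\ZZ) \ra L$, $\gamma \mapsto [\gamma]$, with
$$ \int_\gamma \omega_\delta = [\gamma](\delta) \qquad \text{for all } \delta \in \Delta. $$
\item For every $y \in L$ there is $F_y \in H_1(\Gamma,\ZZ)$ with $[F_y] = m y$, whose coefficient on each edge $e$ of colour $\delta$ is $b_e \, y(\delta)$.
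\end{enumerate}
\end{prop}

\begin{proof}
For each $\delta \in \Delta$ choose an arc as in the definition, with integers $d$ and $a_e$. The equivariance of $u$ gives
\begin{equation} \label{eqequiv}
\sum_e a_e \, \langle x,\ve_e \rangle \, u(\ve_e) = d \, \langle u(x),\delta \rangle \, \delta \qquad \text{for all } x \in H_1(C,\ZZ).
\end{equation}
Put $x = \hat u(y)$ with $y \in H_1(P,\ZZ)$ and pair with $y$. Since $\langle \hat u(y),\ve_e \rangle = \langle y,u(\ve_e) \rangle$ and $u\,\hat u = m$, we obtain
$$ \sum_e a_e \, \langle y,u(\ve_e) \rangle^2 = d\, m \, \langle y,\delta \rangle^2. $$
So $d > 0$. Moreover, if $a_e > 0$, then $u(\ve_e)$ is orthogonal to $\delta^\perp$. As $\delta$ is primitive, this means that $u(\ve_e) = b_e \delta$ with $b_e \in \ZZ$.

Give $e$ the colour $\delta$ if $a_e > 0$ and $b_e \neq 0$. An edge has at most one colour, because distinct elements of $\Delta$ are not proportional. Every colour occurs, so $\Delta$ is finite. Orient the coloured edges so that $b_e > 0$, and put $\ell_e = a_e b_e/d$. Then \eqref{eqequiv} reads
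$$ \sum_{e \text{ of colour } \delta} \ell_e \, \langle x,\ve_e \rangle = \langle u(x),\delta \rangle. $$
For $\gamma \in H_1(\Gamma,\ZZ)$ choose a lift $x$, and let $[\gamma]$ be the restriction of $\langle u(x), \cdot \rangle$ to $\Lambda$. The last formula shows that $[\gamma]$ does not depend on the lift, and it proves (1).

For (2), represent $y$ by an element of $H_1(P,\ZZ)$ and let $F_y$ be the image of $\hat u(y)$. Its coefficient on $e$ is $\langle y,u(\ve_e) \rangle$, and $[F_y] = my$ because $u\,\hat u = m$.
\end{proof}

\section{Cocircuits}

We call $y \in L$ a {\em cocircuit} if it is primitive and the vanishing cycles annihilated by $y$ span a hyperplane of $\Lambda_\QQ$. By a {\em simple cycle} we mean an oriented embedded circle in $\Gamma$.

\begin{lem} \label{lemcycles}
Let $y$ be a cocircuit. There are a finite family $\cZ_y$ of simple cycles, possibly with repetitions, and positive integers $w(\gamma)$ for $\gamma \in \cZ_y$ such that
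\begin{enumerate}
\item $[\gamma] = w(\gamma)\, y$ and $\sum_{\gamma} w(\gamma) = m$;
\item an edge $e$ of colour $\delta$ lies on exactly $b_e |y(\delta)|$ members of $\cZ_y$, and all of them traverse it in the direction given by the sign of $y(\delta)$.
\end{enumerate}
In particular $\cZ_y$ has at most $m$ members.
\end{lem}

\begin{proof}
Like any integral $1$-cycle of a graph, $F_y$ is a sum of simple cycles which traverse each edge only in the direction of $F_y$. Let $\gamma$ be one of them. It contains no edge whose colour is annihilated by $y$. Hence $[\gamma]$ vanishes on $\ker y$, and $[\gamma] = w(\gamma) y$ with $w(\gamma) \in \ZZ$, since $y$ is primitive.

By Proposition \ref{propgraph}, the total length of the edges of colour $\delta$ on $\gamma$ is $w(\gamma) |y(\delta)|$. So $w(\gamma) \geq 0$, and the cycles with $w(\gamma) = 0$ contain no coloured edge. We discard these. The equality $\sum w(\gamma) = m$ follows from $[F_y] = my$.
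\end{proof}

\begin{prop} \label{propcocircuit}
For every cocircuit $y$ and every $\delta \in \Delta$ we have $|y(\delta)| \leq m$.
\end{prop}

\begin{proof}
We may assume that $y(\delta) > 0$. The form $\omega_\delta$ has integral periods, so it is the differential of a map $\theta : \Gamma \ra \RR/\ZZ$. A general fibre $X$ of $\theta$ consists of finitely many points interior to edges of colour $\delta$. Write $e(x)$ for the edge containing $x \in X$. Computing the degree of $\theta$ on $F_y$ gives
$$ \sum_{x \in X} b_{e(x)} \, y(\delta) = m \, y(\delta). $$
Hence $|X| \leq m$. On the other hand, $\theta$ has degree $w(\gamma) y(\delta)$ on a cycle $\gamma \in \cZ_y$. As $\gamma$ is simple, it contains at least $y(\delta)$ distinct points of $X$.
\end{proof}

Recall that a minor of rank $r$ of $M(\Delta)$ can be obtained by contracting an independent subset $\Delta_0$, whose span $\Lambda_0$ has codimension $r$ in $\Lambda_\QQ$, and then deleting elements \cite[Lemma 3.3.2]{Ox}. The minor is represented by the images of the remaining elements in $\Lambda_\QQ/\Lambda_0$. Let $U_{2,k}$ denote the matroid of $k$ points on a line.

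\begin{cor} \label{corline}
If $M(\Delta)$ has a minor $U_{2,k}$, then $k \leq 2m(m+1)$.
\end{cor}

\begin{proof}
Let $\delta_1,\ldots,\delta_k$ represent the minor. Let $y$ and $y'$ be cocircuits vanishing on $\Delta_0 \cup \{\delta_1\}$ and $\Delta_0 \cup \{\delta_2\}$ respectively. They are coordinates on $\Lambda_\QQ/\Lambda_0$. So the vectors $\pm (y(\delta_i),y'(\delta_i))$ are $2k$ distinct nonzero integral points of the square $[-m,m]^2$.
\end{proof}

\section{Complete graphs as minors}

In this section and the next we assume that $M(\Delta)$ has a minor $M(K_{r+1})$ with $r \geq 2$. Let it be represented modulo $\Lambda_0$ by elements $\delta_{ij} = \delta_{ji}$ of $\Delta$, where $i \neq j$ range over $\{0,\ldots,r\}$.

\subsection{The functions attached to triangles}

\begin{lem} \label{lemroots}
There are affinely independent points $v_0,\ldots,v_r \in \Lambda_\QQ/\Lambda_0$ and nonzero rational numbers $\kappa_{ij} = -\kappa_{ji}$ such that $\kappa_{ij}\delta_{ij} \equiv v_i - v_j$ modulo $\Lambda_0$.
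\end{lem}

\begin{proof}
We work modulo $\Lambda_0$. Put $v_0 = 0$ and $v_i = \delta_{0i}$ for $i \geq 1$. These $r$ vectors form a basis. Since triangles are circuits, $\delta_{1j}$ is a combination of $v_1$ and $v_j$ with nonzero coefficients. After rescaling the $v_j$ with $j \geq 2$, it is proportional to $v_1 - v_j$. For $j,k \geq 2$ the vector $\delta_{jk}$ lies in the plane spanned by $v_j, v_k$ and in the plane spanned by $v_1 - v_j, v_1 - v_k$. So it is proportional to $v_j - v_k$.
\end{proof}

Let $y_i$ be the cocircuit which vanishes on $\Delta_0$ and on all $\delta_{jk}$ with $j,k \neq i$. The number
$$ c_i = y_i(v_i - v_j) = \kappa_{ij} \, y_i(\delta_{ij}) $$
does not depend on $j$, and we choose the sign of $y_i$ so that $c_i > 0$. The members of $\cZ_i = \cZ_{y_i}$ will be called the {\em cycles of type} $i$. We put
$$ \omega_{ij} = \kappa_{ij} \, \omega_{\delta_{ij}}. $$
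By Lemma \ref{lemcycles}, the restriction of $\omega_{ij}$ to a cycle $\gamma$ of type $i$ is a positive measure, supported on the edges of colour $\delta_{ij}$. Its total mass is $w(\gamma) c_i$, which is the same for all $j$.

\begin{lem} \label{lemT}
For distinct $i,j,k$ there is a continuous function $T_{ijk} : \Gamma \ra \RR$ such that
\begin{enumerate}
\item $T_{ijk}$ is constant on every cycle whose type is not in $\{i,j,k\}$;
\item $dT_{ijk} = \omega_{ij} - \omega_{ik}$ on every cycle of type $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lemroots} we can write
$$ \kappa_{ij}\delta_{ij} + \kappa_{jk}\delta_{jk} + \kappa_{ki}\delta_{ki} = \sum_{\delta \in \Delta_0} n_\delta \, \delta \qquad \text{with } n_\delta \in \QQ. $$
By Proposition \ref{propgraph}(1), all periods of the form
$$ \omega_{ij} + \omega_{jk} + \omega_{ki} - \sum_{\delta \in \Delta_0} n_\delta \, \omega_\delta $$
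vanish. Let $T_{ijk}$ be a primitive. A cycle of type $a$ contains no edge with colour in $\Delta_0$, and no edge of colour $\delta_{bc}$ with $a \notin \{b,c\}$. Both assertions follow.
\end{proof}

\subsection{Switching the type}

We give $\cZ_i$ the probability distribution
$$ \mu_i(\gamma) = w(\gamma)/m. $$
Let $\gamma$ be a cycle of type $i$, and let $j \neq i$. To {\em switch} from $\gamma$ to type $j$, we first choose a random point $p \in \gamma$ with distribution proportional to $\omega_{ij}$. We then choose uniformly one of the members of $\cZ_j$ passing through $p$. Almost surely $p$ is interior to an edge of colour $\delta_{ij}$, so there are such members.

\begin{lem} \label{lemstat}
If $\gamma$ has distribution $\mu_i$, the cycle obtained by switching to type $j$ has distribution $\mu_j$.
\end{lem}

\begin{proof}
The pair $(\gamma,p)$ is distributed according to the measure $\nu_{ij} = \omega_{ij}/(m c_i)$ on the disjoint union of the cycles of type $i$. An edge $e$ of colour $\delta_{ij}$ lies on $b_e c_i/|\kappa_{ij}|$ of these cycles, and on each of them it has measure $|\kappa_{ij}| \ell_e/(m c_i)$. So $p$ lies in $e$ with probability $b_e \ell_e/m$, and is uniformly distributed there.

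This description is symmetric in $i$ and $j$. Hence $\nu_{ij}$ and $\nu_{ji}$ have the same image in $\Gamma$. Under $\nu_{ji}$, the conditional distribution of the cycle given the point is uniform among the cycles through that point. So the new cycle together with $p$ has distribution $\nu_{ji}$, whose image in $\cZ_j$ is $\mu_j$.
\end{proof}

\section{The random walk}

Let $(\sigma_1,\ldots,\sigma_r)$ be a uniformly random permutation of $\{1,\ldots,r\}$, and put $\sigma_0 = \sigma_{r+1} = 0$. Independently choose $\gamma_0 \in \cZ_0$ with distribution $\mu_0$. For $t = 0,\ldots,r$ switch from $\gamma_t$ to type $\sigma_{t+1}$. We denote the new cycle by $\gamma_{t+1}$ and the point used by $p_t \in \gamma_t \cap \gamma_{t+1}$. By Lemma \ref{lemstat},
\begin{equation} \label{eqstat}
\text{given the permutation, } \gamma_t \text{ has distribution } \mu_{\sigma_t}.
\end{equation}
Let $\cF_t$ be the $\sigma$-algebra generated by $\sigma_1,\ldots,\sigma_t$, by $\gamma_0,\ldots,\gamma_t$ and by $p_0,\ldots,p_{t-1}$. For $2 \leq t \leq r-1$ we consider the random vector
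$$ \xi_t = \bigl( T_{\sigma_t \sigma_a \sigma_b}(p_t) \bigr)_{1 \leq a < b < t}. $$
For $t = 2$ it is the empty vector.

\begin{lem} \label{lemmemory}
For $1 \leq a<b<t$, the number $T_{\sigma_t \sigma_a \sigma_b}(p_t)$ is the constant value of $T_{\sigma_t \sigma_a \sigma_b}$ on the last cycle $\gamma_{r+1}$.
\end{lem}

\begin{proof}
None of the cycles $\gamma_{t+1},\ldots,\gamma_{r+1}$ has type $\sigma_t$, $\sigma_a$ or $\sigma_b$. By Lemma \ref{lemT}(1) the function is constant on each of them. Consecutive cycles meet, and $p_t \in \gamma_{t+1}$.
\end{proof}

In particular $\xi_t$ takes only finitely many values. Let $Q_t$ be the conditional probability, given $\cF_t$, of the value which $\xi_t$ actually takes. It is $\cF_{t+1}$-measurable and almost surely positive.

\begin{lem} \label{lemcount}
We have $\ \EE \bigl[ \prod_{t=2}^{r-1} Q_t^{-1} \bigr] \leq m$.
\end{lem}

\begin{proof}
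Fix $\gamma \in \cZ_0$, and let $\xi_t^\gamma$ be the vector of values of the functions $T_{\sigma_t\sigma_a\sigma_b}$ on $\gamma$. It is $\cF_t$-measurable. Put $Y_t = Q_t^{-1}$ if $\xi_t = \xi_t^\gamma$, and $Y_t = 0$ otherwise. By the definition of $Q_t$ we have $\EE[Y_t \mid \cF_t] \leq 1$. As $Y_t$ is $\cF_{t+1}$-measurable, successive conditioning gives $\EE[\prod_t Y_t] \leq 1$.

By Lemma \ref{lemmemory}, on the event $\gamma_{r+1} = \gamma$ we have $Y_t = Q_t^{-1}$ for all $t$. So this event contributes at most $1$ to the expectation in the statement. By Lemma \ref{lemcycles} there are at most $m$ choices of $\gamma$.
\end{proof}

The next estimate is the main point. It depends on the positivity of the measures $\omega_{ij}$.

\begin{prop} \label{propcollision}
For $2 \leq t \leq r-1$ we have
$$ \EE[Q_t] \ \leq \ \frac{2r-t-2}{t\,(r-t)}. $$
\end{prop}

\begin{proof}
Put $i = \sigma_t$, $B = \{\sigma_1,\ldots,\sigma_{t-1}\}$, $j = \sigma_{t+1}$ and $p = p_t$. Given $\cF_t$, the index $j$ is uniform among the $r-t$ elements of $\{1,\ldots,r\}$ outside $B \cup \{i\}$, and $p \in \gamma_t$ has distribution proportional to $\omega_{ij}$. Let $(j',p')$ be a second pair with the same conditional distribution, conditionally independent of $(j,p)$. Then $\EE[Q_t]$ is the probability of the event
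\begin{equation} \label{eqcoll}
T_{iab}(p) = T_{iab}(p') \qquad \text{for all distinct } a,b \in B.
\end{equation}

We describe $p'$ as follows. Cut $\gamma_t$ at $p$ to obtain an oriented interval. For $k \neq i$ define on this interval
$$ h_k(x) = \frac{1}{w(\gamma_t)\, c_i} \int_p^x \omega_{ik}. $$
Each $h_k$ is continuous, piecewise linear and nondecreasing, and goes from $0$ to $1$. Let $s$ be uniform in $(0,1)$ and independent of the walk and of $j'$. Almost surely, each equation $h_k(x) = s$ has a unique solution $x_k$, interior to an edge of colour $\delta_{ik}$. In particular the points $x_k$ are distinct. We may take $p' = x_{j'}$.

By Lemma \ref{lemT}(2), condition \eqref{eqcoll} says that the numbers $h_b(p')$ with $b \in B$ have a common value $h$. We have $h \neq s$, because $p' \neq x_b$. If $h > s$, all $x_b$ with $b \in B$ precede $p'$. If $h < s$, all of them follow $p'$. So \eqref{eqcoll} implies that
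\begin{equation} \label{eqextreme}
x_{j'} \text{ is the first or the last of the points } x_k \text{ with } k \in B \cup \{j'\}.
\end{equation}

The event $j' = j$ has probability $1/(r-t)$. Let us condition on $j' \neq j$. Then $(i,j,j',B)$ is uniformly distributed among the choices of three distinct elements of $\{1,\ldots,r\}$ and a subset of size $t-1$ containing none of them. By \eqref{eqstat}, the conditional distribution of $(\gamma_t,p,s)$ given $(i,j,j',B)$ depends only on $i$ and $j$.

Now condition on $i,j,\gamma_t,p,s$ and on the set $B \cup \{j'\}$. The points $x_k$ are then fixed, while $j'$ is uniform among the $t$ elements of this set. So \eqref{eqextreme} has conditional probability $2/t$. Altogether
$$ \EE[Q_t] \ \leq \ \frac{1}{r-t} + \frac{r-t-1}{r-t} \cdot \frac{2}{t} \ = \ \frac{2r-t-2}{t\,(r-t)}. $$
\end{proof}

\section{Examples}

Let $g \geq 2$ and $L_g = \ZZ^{g+1}/\ZZ(1,\ldots,1)$. For $0 \leq i<j \leq g$ define a linear form on $L_g$ by $\alpha_{ij}(l) = l_i - l_j$. These forms are the positive roots of $A_g$, and their squares are a basis of the space of quadratic forms. Let $D$ be a small polydisc with coordinates $q_{ij}$. Over the locus $D^*$ where no coordinate vanishes, the period matrices
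$$ \tau = \sum_{i<j} \frac{\log q_{ij}}{2\pi\sqrt{-1}} \; \alpha_{ij}^2 $$
define a family $\cA \ra D^*$ of principally polarized abelian varieties. Its fibres are quotients of the torus $G = \Hom(L_g,\CC^*)$. The monodromy around $q_{ij} = 0$ is the transvection with vanishing cycle $\alpha_{ij} \in H_1(G,\ZZ)$.

We recall Mumford's construction in this case (\cite{Mu}, \cite{Na}; see \cite{EGS2} for an exposition). The hyperplanes $\alpha_{ij} = n$ with $n \in \ZZ$ cut $L_g \otimes \RR$ into unimodular simplices, of which there are $g!$ up to translation. This decomposition defines a proper flat extension $\cX \ra D$ of $\cA$, with an action of $G$. The series
$$ \sum_{l \in L_g} z^l \prod_{i<j} q_{ij}^{\alpha_{ij}(l)(\alpha_{ij}(l)-1)/2} $$
defines a relative Cartier divisor $\Theta \subset \cX$ which induces the principal polarization. We need the following properties.
\begin{itemize}
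\item The normalization of the central fibre $X_0$ consists of $g!$ copies of $\PP^g$, one for each simplex, and $G$ acts on each as its dense torus.
\item On each copy $\Theta$ is the hyperplane on which the sum of the homogeneous coordinates vanishes.
\item Near a $G$-orbit of codimension $1$ in $X_0$, the family is the product of a family of nodes $zw = q_{ij}$ with a manifold of dimension $g-1$.
\end{itemize}

\begin{prop} \label{propexample}
After shrinking $D$, there is a degeneration of exponent $(g-1)!$ with $S = D$ and $\cP = \cA$.
\end{prop}

\begin{proof}
Choose general elements $a_1,\ldots,a_{g-1} \in G$ and put
$$ \cC = a_1\Theta \cap \ldots \cap a_{g-1}\Theta. $$
On each $\PP^g$ the translates of $\Theta$ form a dense open subset of the dual projective space. So $\cC$ cuts out a general line there. This line misses the orbits of codimension at least $2$ and is transverse to the coordinate hyperplanes.

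It follows that $\cC \ra D$ is smooth of relative dimension $1$ at the points of $C_0$ lying in open orbits. At any other point of $C_0$, the $g-1$ equations restrict to local coordinates on the double locus of $X_0$. By the implicit function theorem, $\cC$ is there isomorphic over $D$ to $zw = q_{ij}$.

Hence, after shrinking $D$, the proper map $\cC \ra D$ is a family of nodal curves which is smooth over $D^*$. Its smooth fibres are complete intersections of ample divisors, so all fibres are connected. The class of a smooth fibre is $\Theta^{g-1}$, which is $(g-1)!$ times the minimal class. The induced homomorphism $u : \Jac(\cC/D^*) \ra \cA$ therefore satisfies $u\,\hat u = (g-1)!$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of the Main Theorem]
{\bf (1)} For $r = 2$ the bound is $m \geq 1$. Let $r \geq 3$. We apply Lemma \ref{lemcount} and then, twice, the concavity of the logarithm:
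$$ \log m \ \geq \ \log \EE \Bigl[ \prod_{t=2}^{r-1} Q_t^{-1} \Bigr] \ \geq \ - \sum_{t=2}^{r-1} \EE[\log Q_t] \ \geq \ - \sum_{t=2}^{r-1} \log \EE[Q_t]. $$
By Proposition \ref{propcollision} this gives
$$ m \ \geq \ \prod_{t=2}^{r-1} \frac{t\,(r-t)}{2r-t-2} \ = \ \frac{(r-1)!\,(r-2)!\,(r-2)!}{(2r-4)!} \ = \ \frac{(r-1)!}{\binom{2r-4}{r-2}}. $$
The binomial coefficient is at most $4^{r-2}$.

\medskip

{\bf (2)} Apply Proposition \ref{propexample} with $g = r$. All the roots $\alpha_{ij}$ are vanishing cycles, and their matroid is $M(K_{r+1})$.

\medskip

{\bf (3)} We use the following theorem of Geelen and Whittle (\cite{GW}; it is the linear case of the growth rate theorem \cite{GKW}). For all $n$ and $k$ there is a constant $c$ such that a simple matroid of rank $\rho$ with no minor $M(K_n)$ and no minor $U_{2,k}$ has at most $c\rho$ elements.

The matroid $M(\Delta)$ is simple. Its rank is at most $g$, since the classes $\ve_e$ are pairwise orthogonal and hence any two of the transvections defining $\Delta$ commute, so that $\Lambda$ is isotropic. By (1) and Corollary \ref{corline}, the theorem applies with $n$ and $k$ depending only on $m$.
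\end{proof}

\begin{proof}[Proof of Corollary \ref{corcusp}]
Fix $i<j$. The function $q_{ij} \circ \phi$ vanishes at $0$ but not identically. Let $Z$ be a component of its zero divisor passing through $0$. Suppose that a second coordinate of $\phi$ vanishes identically on $Z$. Then $\phi^{-1}(0) \cap Z$ is defined in $Z$ by $N-2$ equations. It therefore has codimension at most $N-1$ in $S$ at $0$, contrary to the hypothesis.

So there is a point of $Z$ at which $q_{ij}$ is the only coordinate of $\phi$ which vanishes. The monodromy along an arc centred at this point is a positive power of the transvection with vanishing cycle $\alpha_{ij}$. Thus $\Delta$ contains all the roots $\alpha_{ij}$ up to sign, and part (1) of the Main Theorem applies with $r = g$. The last assertion is Proposition \ref{propexample}.
\end{proof}

\end{document}
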